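# A short proof of the Riemann–Hilbert representation and the Christoffel–Darboux formula for symplectic skew-orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Little represented the $\beta=4$ skew-orthogonal polynomials of a polynomial potential by a Riemann–Hilbert problem and expressed their pre-kernel through its solution. We give a short, self-contained proof of both results. The Christoffel–Darboux formula comes from one observation: $(y-x)$ times the kernel, together with its Cauchy transforms, is a vector solution of the problem, and its value at $y=x$ is a multiple of a coordinate vector. No recurrence relation, dual problem, Pfaffian identity or steepest-descent estimate is needed.

## 1. The theorem

Let $V$ be a real polynomial of even degree $D\ge2$ with leading coefficient $\gamma>0$, and put $w=e^{-2V}$. Let $\mathcal P_m$ be the space of complex polynomials of degree at most $m$, with $\mathcal P_m=\{0\}$ for $m<0$. Write $Q\perp\mathcal P_m$ if $\int_{\mathbb R}Qp\,w=0$ for all $p\in\mathcal P_m$. Define
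$$Lp=e^{V}(e^{-V}p)'=p'-V'p,\qquad 
\langle p,q\rangle=\frac12\int_{\mathbb R}(pq'-p'q)\,w=\int_{\mathbb R}p\,(Lq)\,w .$$
The last equality is integration by parts.

The *skew-orthogonal polynomials* $P_k$ are real and monic of degree $k$. They satisfy
$$\langle P_{2k},P_{2k+1}\rangle=-\langle P_{2k+1},P_{2k}\rangle=h_k>0,$$
and all their other pairings vanish. Their existence is proved in Appendix A. The polynomial $\Psi_k=-LP_k/(\gamma D)$ is monic of degree $k+D-1$. By adding a multiple of $P_{2k}$ to $P_{2k+1}$, we make the next-to-leading coefficient of $\Psi_{2k+1}$ zero.

Fix $n\ge0$ and put $N=2n+D-1$. The *pre-kernel* of the symplectic ensemble is $S_n(x,y)=\frac12e^{-V(x)-V(y)}K(x,y)$, where
$$K(x,y)=\sum_{k=0}^{n-1}\frac{P_{2k}(x)\,(LP_{2k+1})(y)-P_{2k+1}(x)\,(LP_{2k})(y)}{h_k}.$$

Let $\omega=e^{2\pi i/D}$. For $1\le j\le D-1$, the contour $\Gamma_j$ runs along a ray from $\omega^j\infty$ to $0$, then along the positive real axis. Thus $\Gamma_{D/2}=\mathbb R$. Put $\Gamma=\bigcup_j\Gamma_j$. Define the *periods* and Cauchy transforms
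$$\beta_j(f)=-\frac1{2\pi i}\int_{\Gamma_j}fe^{-V},\qquad \beta=(\beta_1,\dots,\beta_{D-1}),\qquad 
C_\Sigma f(z)=\frac1{2\pi i}\int_\Sigma\frac{f(y)\,dy}{y-z}.$$
To a polynomial $Q$ attach the row vector
$$[Q]=\bigl(Q,\ C_{\mathbb R}(Qw),\ C_{\Gamma_1}(Qe^{-V}),\dots,C_{\Gamma_{D-1}}(Qe^{-V})\bigr).$$

**The even problem.** Find a $(D+1)\times(D+1)$ matrix function $A$ with the following properties.

- **(R1)** $A$ is analytic on $\mathbb C\setminus\Gamma$ and bounded near $0$.
- **(R2)** $A$ extends continuously to $\Gamma\setminus\{0\}$ from the left ($+$) and from the right ($-$), and $A_+=A_-J$. Here $J$ is the identity matrix with its first row replaced by
$$\bigl(1,\ w\chi_{\mathbb R},\ e^{-V}\chi_{\Gamma_1},\dots,e^{-V}\chi_{\Gamma_{D-1}}\bigr).$$
- **(R3)** $A\Lambda^{-1}=I+O(1/z)$ as $z\to\infty$, where $\Lambda=\operatorname{diag}(z^N,z^{-2n},z^{-1},\dots,z^{-1})$.

**Theorem** (Little [L1, Theorems 2.10 and 3.1]).

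**(a)** *For each $j$ there is a unique $R_j\in\mathcal P_{N-1}$ with $R_j\perp\mathcal P_{2n-1}$ and $\beta_k(R_j)=\delta_{jk}$ for all $k$. The even problem has a unique solution $A$. Its rows are*
$$[\Psi_{2n}],\quad[\Phi],\quad[R_1],\ \dots,\ [R_{D-1}],\qquad\text{where }\ \Phi=-\frac{2\pi i\gamma D}{h_{n-1}}\Psi_{2n-2}.$$
*For $n=0$, the row $[\Phi]$ is replaced by $(0,1,0,\dots,0)$.*

**(b)** *The function $(A(x)^{-1}A(y))_{21}$ is a polynomial in $x$ and $y$, and*
$$S_n(x,y)=-\frac{e^{-V(x)-V(y)}}{4\pi i}\,\frac{\bigl(A(x)^{-1}A(y)\bigr)_{21}}{x-y}.$$

Section 4 derives the companion results of [L1] by the same argument. These are the Riemann–Hilbert problem for $\Psi_{2n+1}$ and the formula $(A^{-1})_{22}=P_{2n}$. We do not revisit the application to Lax pairs in [L1, §4].

## 2. Earlier proofs and what is new

Riemann–Hilbert problems of this form go back to Fokas, Its and Kitaev [FIK]. They were extended to multiple orthogonal polynomials by Van Assche, Geronimo and Kuijlaars [VGK], and to $\beta=1$ by Pierce [P]. Related Christoffel–Darboux formulas were obtained by Mo [M] for a real Wishart model and by Little [L2] for Sobolev orthogonal polynomials.

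The only published proof of the theorem that I know is Little's. For (a), he shows that a polynomial with zero periods lies in the image of $L$. This uses the conformal variable $V^{1/D}$, paths on which $\operatorname{Re}V$ is monotone, and estimates in sectors [L1, Proposition 2.4 and Lemma 2.5]. For (b), he computes a row of $A^{-1}$ from a dual Riemann–Hilbert problem. He then derives four recurrences whose length grows with the degree, and cancels the resulting multiple sums.

A shorter route can be assembled from the literature. Daems and Kuijlaars [DK1, DK2] proved the analogue of (b) for multiple orthogonal polynomials on the real line. The proof in [DK2] avoids recurrences. It first solves the problem for the inverse matrix, and then checks that the proposed right-hand side has the two properties that characterise the projection kernel. Delvaux [De] treats general weight matrices, and also relates Cauchy transforms of the kernel to blocks of $A(x)^{-1}A(y)$.

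Adapting this route to $\Gamma$ still requires the linear independence of the periods. That independence is known for general semiclassical weights. Bertola [B, §3.2] proves it by reduction to a monomial potential, followed by steepest descent.

The theorem is not new. The proof below simplifies both routes in two places.

1. **The Christoffel–Darboux formula (Step 5).** We go in the opposite direction to [DK2] and insert $(y-x)K(x,y)$ into the Riemann–Hilbert problem. The Liouville argument that gives uniqueness then gives the formula. We need no description of $A^{-1}$, no integral of the right-hand side, and no uniqueness theorem for reproducing kernels. The relevant row of $A^{-1}$ comes out as a corollary.

2. **Existence (Steps 2 and 4).** We need only that the period map is onto. We keep the reduction to a monomial, as in [B], but finish with dominated convergence and a sum over roots of unity. The polynomials $R_j$ are then written down using $K$.

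Step 3 is the standard Plemelj–Liouville argument of [FIK, VGK]. No result from the papers above is assumed.

## 3. Proof of the theorem

Write $\mathbf e_1,\mathbf e_2,\dots$ for the coordinate row vectors.

### Step 1. Two properties of the kernel

We have
$$\int_{\mathbb R}K(x,y)\,p(y)\,w(y)\,dy=p(x)\qquad(p\in\mathcal P_{2n-1}).\tag{1}$$
Indeed, the left side is
$$\sum_{k<n}\frac{\langle p,P_{2k+1}\rangle P_{2k}(x)-\langle p,P_{2k}\rangle P_{2k+1}(x)}{h_k},$$
which equals $p(x)$ for $p=P_0,\dots,P_{2n-1}$.

On $\Gamma$ we have $y^D=|y|^D$, so $e^{-V}$ decays faster than any power of $y$. Since $(Lp)e^{-V}=(pe^{-V})'$, it follows that
$$\beta(Lp)=0\ \text{ for every polynomial }p,\qquad\text{and hence}\qquad \beta\bigl(K(x,\cdot)\bigr)=0.\tag{2}$$
Note also that $K(x,\cdot)\in\mathcal P_{N-1}$.

### Step 2. The map $\beta:\mathcal P_{D-2}\to\mathbb C^{D-1}$ is onto

Let $E=\beta(\mathcal P_{D-2})$. The polynomial $Ly^m$ has degree exactly $m+D-1$, so every polynomial has the form $Lp+r$ with $r\in\mathcal P_{D-2}$. By (2), $E$ contains the period vector of every polynomial.

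Put $U=V-\gamma y^D$, so that $\deg U<D$, and let $1\le k\le D-1$. The polynomials $f_M=y^{k-1}\sum_{m=0}^MU^m/m!$ converge pointwise to $y^{k-1}e^U$. On $\Gamma$ they obey the integrable bound
$$|f_Me^{-V}|\le|y|^{k-1}e^{-\gamma|y|^D+2|U(y)|}.$$
By dominated convergence,
$$\int_{\Gamma_j}f_Me^{-V}\ \longrightarrow\ \int_{\Gamma_j}y^{k-1}e^{-\gamma y^D}dy=(1-\omega^{jk})\int_0^\infty t^{k-1}e^{-\gamma t^D}dt .$$
The subspace $E\subset\mathbb C^{D-1}$ is closed, so it contains the vectors $(1-\omega^{jk})_{j=1}^{D-1}$. These span $\mathbb C^{D-1}$, because
$$\sum_{k=1}^{D-1}\omega^{-lk}(1-\omega^{jk})=-D\,\delta_{jl}\qquad(1\le j,l\le D-1).$$

### Step 3. Vector solutions

For every polynomial $Q$, the row $[Q]$ satisfies (R1) and (R2). Call $Q$ *admissible* if $Q\in\mathcal P_N$ and $Q\perp\mathcal P_{2n-2}$. For admissible $Q$, expanding the Cauchy transforms at infinity gives
$$[Q]\Lambda^{-1}=\ell(Q)+O(1/z),\qquad 
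\ell(Q)=\Bigl(q_N,\ -\frac1{2\pi i}\int_{\mathbb R}y^{2n-1}Q\,w,\ \ \beta(Q)\Bigr).\tag{3}$$
Here $q_N$ is the coefficient of $y^N$ in $Q$, and the second entry is read as $0$ if $n=0$. These standard properties of Cauchy transforms are checked in Appendix B.

Suppose that $A$ is any solution of the even problem. Since $\det J=1$, the function $\det A$ has no jump. It is bounded near $0$, so it is entire. It tends to $1$ at infinity because $\det\Lambda=1$. Hence $\det A\equiv1$.

If a row $v$ satisfies (R1) and (R2), then $vA^{-1}$ likewise has no jump and is bounded near $0$, so it is entire. By (R3) and Liouville's theorem,
$$v\Lambda^{-1}\to c\ \text{ as }z\to\infty\qquad\Longrightarrow\qquad v=cA.\tag{4}$$
Applying (4) to the rows of a second solution proves that the solution is unique.

### Step 4. Proof of (a)

By (3), it suffices to show that $\Psi_{2n},\Phi,R_1,\dots,R_{D-1}$ are admissible and that $\ell$ maps them to $\mathbf e_1,\dots,\mathbf e_{D+1}$.

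The polynomial $\Psi_{2n}$ is monic of degree $N$. Skew-orthogonality gives $\Psi_{2n}\perp\mathcal P_{2n-1}$, and (2) gives $\beta(\Psi_{2n})=0$. So $\ell(\Psi_{2n})=\mathbf e_1$.

For $n\ge1$, the polynomial $\Phi=2\pi i\,LP_{2n-2}/h_{n-1}$ has degree $N-2$ and zero periods, and $\Phi\perp\mathcal P_{2n-2}$. The second entry of $\ell(\Phi)$ is $-\langle y^{2n-1},P_{2n-2}\rangle/h_{n-1}=1$. So $\ell(\Phi)=\mathbf e_2$. For $n=0$, the constant row $\mathbf e_2$ meets all the conditions on the second row.

By Step 2, choose $r_j\in\mathcal P_{D-2}$ with $\beta_k(r_j)=\delta_{jk}$, and set
$$R_j(y)=r_j(y)-\int_{\mathbb R}r_j(x)K(x,y)\,w(x)\,dx\ \in\mathcal P_{N-1}.$$
Then $R_j\perp\mathcal P_{2n-1}$ by (1), and $\beta(R_j)=\beta(r_j)$ by (2). So $\ell(R_j)=\mathbf e_{j+2}$.

Thus $A$ exists and has the stated rows. Any polynomial $R$ with the defining properties of $R_j$ satisfies $[R]=\mathbf e_{j+2}A$ by (3) and (4), so $R=R_j$. ∎

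### Step 5. Proof of (b)

If $n=0$, then $\mathbf e_2A\equiv\mathbf e_2$ and both sides vanish. Let $n\ge1$, fix $x\notin\Gamma$, and put
$$F(y)=2\pi i\,(y-x)K(x,y)\ \in\mathcal P_N .$$
For $p\in\mathcal P_{2n-2}$, applying (1) to $(y-x)p(y)$ gives $\int_{\mathbb R}Fp\,w=0$. So $F$ is admissible, and (3) and (4) give
$$[F](z)=\ell(F)\,A(z).\tag{5}$$

Now set $z=x$. The factor $y-x$ cancels the denominator of every Cauchy transform. By (1) with $p=1$ and by (2),
$$[F](x)=\Bigl(0,\ \int_{\mathbb R}K(x,y)w(y)\,dy,\ \ -2\pi i\,\beta\bigl(K(x,\cdot)\bigr)\Bigr)=\mathbf e_2 .$$
Hence $\ell(F)=\mathbf e_2A(x)^{-1}$. The first entry of (5) at $z=y$ now reads
$$2\pi i\,(y-x)K(x,y)=\bigl(A(x)^{-1}A(y)\bigr)_{21}.$$
This is (b). The left side is a polynomial, so the formula extends by continuity to either boundary value on $\Gamma$ and to the diagonal $x=y$. ∎

## 4. The companion results

**The second row of $A^{-1}$.** *For $n\ge1$,*
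$$(A^{-1})_{21}=-\frac{2\pi i\gamma D}{h_{n-1}}P_{2n-2},\qquad (A^{-1})_{22}=P_{2n},\qquad 
(A^{-1})_{2,j+2}(x)=-\int_{\Gamma_j}yK(x,y)e^{-V(y)}dy .$$

*Proof.* By Step 5, this row evaluated at $x$ is $\ell(F)$. Its first entry is the coefficient of $y^N$ in $F$, which is read off from the definition of $K$. Its last $D-1$ entries follow from (2).

For the second entry, let $p(y)=P_{2n}(y)-y^{2n-1}(y-x)\in\mathcal P_{2n-1}$. The entry equals
$$\int_{\mathbb R}K(x,y)\bigl(p(y)-P_{2n}(y)\bigr)w(y)\,dy .$$
The term $P_{2n}$ contributes $0$ by skew-orthogonality. By (1), the rest is $p(x)=P_{2n}(x)$. ∎

For $n=0$ the row is $\mathbf e_2$, so $(A^{-1})_{22}=P_0$ still holds.

**The odd problem** [L1, Problem 2.13] asks for a matrix $B$ of size $D+2$ satisfying (R1)–(R3) with the following changes.

- The contour is $\Gamma\cup\mathbb T$, where $\mathbb T$ is the positively oriented unit circle.
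- Boundedness is required near all the intersection points $0,1,\omega,\dots,\omega^{D-1}$, and (R2) is required away from them.
- The first row of $J$ has the additional last entry $y^{-N-1}\chi_{\mathbb T}$.
- $\Lambda$ is replaced by $\widetilde\Lambda=\operatorname{diag}(z^{N+1},z^{-2n},z^{-1},\dots,z^{-1})$.

Put $\{Q\}=\bigl([Q],\,C_{\mathbb T}(y^{-N-1}Q)\bigr)$.

**Corollary** ([L1, Theorem 2.16, Proposition 2.17, Remark 3.3]). *The odd problem has a unique solution $B$. Its rows are*
$$\{\Psi_{2n+1}\},\quad\{\Phi\},\quad\{R_1\},\ \dots,\ \{R_{D-1}\},\quad\{-\Psi_{2n}\},$$
*with $\mathbf e_2$ in place of $\{\Phi\}$ if $n=0$. Formula (b) also holds with $B$ in place of $A$.*

*Proof.* Inside $\mathbb T$, the Cauchy transform of a Laurent polynomial is its polynomial part. Outside, it is minus the part with negative powers. So $\{Q\}$ has the required jumps and local bounds. If $Q=\sum q_ky^k\in\mathcal P_{N+1}$ and $Q\perp\mathcal P_{2n-2}$, then, as in (3),
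$$\{Q\}\widetilde\Lambda^{-1}=\Bigl(q_{N+1},\ -\frac1{2\pi i}\int_{\mathbb R}y^{2n-1}Q\,w,\ \ \beta(Q),\ -q_N\Bigr)+O(1/z).$$

The polynomial $\Psi_{2n+1}$ has $q_{N+1}=1$, $q_N=0$ and zero periods, and $\Psi_{2n+1}\perp\mathcal P_{2n-1}$. So its limit vector is $\mathbf e_1$. By Step 4, the other rows have limit vectors $\mathbf e_2,\dots,\mathbf e_{D+2}$. This proves existence.

The new jump matrix and $\widetilde\Lambda$ have determinant $1$, so (4) and uniqueness follow as before. Finally, Step 5 applies to $\{F\}$ for $x\notin\Gamma\cup\mathbb T$. The extra entry of $\{F\}(x)$ is $\int_{\mathbb T}K(x,y)y^{-N-1}dy$, which vanishes because $K(x,\cdot)\in\mathcal P_{N-1}$. ∎

**Remark.** Little's Proposition 2.4 also follows. By Step 2 and a dimension count, $\beta$ is injective on $\mathcal P_{D-2}$. Writing a polynomial as $Lp+r$ with $r\in\mathcal P_{D-2}$ shows that its periods vanish exactly when it lies in the image of $L$.

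## Appendix A. Existence of the $P_k$

This classical fact is usually deduced from de Bruijn's Pfaffian identity. Here is a direct argument.

Suppose that $P_0,\dots,P_{2k-1}$ have been constructed, and put
$$\Pi p=\sum_{m<k}\frac{\langle p,P_{2m+1}\rangle P_{2m}-\langle p,P_{2m}\rangle P_{2m+1}}{h_m}\ \in\mathcal P_{2k-1}.$$
Then $p-\Pi p$ is skew-orthogonal to $\mathcal P_{2k-1}$ for every polynomial $p$. Take
$$P_{2k}=y^{2k}-\Pi(y^{2k}),\qquad P_{2k+1}=yP_{2k}-\Pi(yP_{2k}).$$
Since $p\,(yp)'-p'\,(yp)=p^2$, we obtain
$$h_k=\langle P_{2k},yP_{2k}\rangle=\frac12\int_{\mathbb R}P_{2k}^2\,w>0,$$
and the induction continues.

## Appendix B. The Cauchy transforms

Let $f$ be a polynomial times $e^{-V}$ or $e^{-2V}$, and write $C=C_{\Gamma_j}$. This includes the case $\Gamma_{D/2}=\mathbb R$. The function $f$ is entire, and it decays faster than any power within distance $1$ of $\Gamma_j$.

The unit vector $u=e^{\pi ij/D}$ bisects the sector to the left of $\Gamma_j$. So the translates $\Gamma_j+u$ and $\Gamma_j-u$ lie to the left and to the right of $\Gamma_j$ respectively, at positive distance from it. By Cauchy's theorem, we may compute $Cf(z)$ along the translate on the side opposite to $z$.

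It follows that $Cf$ is bounded on $\mathbb C\setminus\Gamma_j$, and that it continues analytically across $\Gamma_j$ from each side, including at $0$. The residue theorem gives $(Cf)_+-(Cf)_-=f$. This proves (R1) and (R2) for $[Q]$.

Next,
$$z\,Cf(z)=-\frac1{2\pi i}\int_{\Gamma_j}f+C(yf)(z).$$
Since $C(yf)$ is bounded, $Cf=O(1/z)$ uniformly in all directions. If $m\ge1$ and $\int_{\Gamma_j}y^kf=0$ for $0\le k\le m-2$, iterating the identity gives
$$z^mCf(z)=-\frac1{2\pi i}\int_{\Gamma_j}y^{m-1}f+C(y^mf)(z),$$
and the last term is $O(1/z)$. Taking $m=2n$ for $f=Qw$ and $m=1$ for $f=Qe^{-V}$ proves (3). When $n=0$, the second entry of (3) is just the bound $Cf=O(1/z)$.
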